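\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\Gal}{{\mathrm{Gal}}}
\newcommand{\Tr}{{\mathrm{Tr}}}
\newcommand{\s}{\medskip\noindent}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{An Elementary Proof of the Cai--Shu--Tian Theorem on Cube Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction and Main Results}

By a {\em cube sum} we mean a nonzero number $u^3+v^3$ with $u,v\in\BQ^\times$. P\'epin and Sylvester (see \cite{Syl}) found by descent several families of integers that are not cube sums, among them $2p$ for primes $p\equiv 5\pmod 9$. In the other direction, Satg\'e \cite{Satge} adapted the method of Heegner \cite{Heegner} to prove that $2p$ is a cube sum for odd primes $p\equiv 2\pmod 9$, and that $2p^2$ is one for $p\equiv 5\pmod 9$. Cai, Shu and Tian obtained results of both kinds with arbitrarily many prime factors. This paper gives a short and elementary proof of their theorem \cite[Theorem 1.1]{CST}.

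\begin{thm}[Cai--Shu--Tian]\label{th:main}
Let $k$ be a positive odd integer. Among the odd cube-free integers $n$ having exactly $k$ distinct prime factors, there are infinitely many for which $2n$ is a cube sum, and infinitely many for which it is not.
\end{thm}

By Dirichlet's theorem on primes in arithmetic progressions, it is enough to prove the next two statements.

\begin{thm}\label{th:yes}
Let $k$ be odd, and let $p_1,\dots,p_k$ be distinct odd primes, each congruent to $2$ or $5$ modulo $9$. Then $2n$ is a cube sum for some positive cube-free integer $n\equiv\pm2\pmod 9$ whose prime factors are exactly $p_1,\dots,p_k$.
\end{thm}

\begin{thm}\label{th:no}
Let $k\geq 1$, and let $q$ be a product of $k-1$ distinct primes congruent to $1$ modulo $9$. There is an integer $r$ prime to $q$ such that $2pq$ is not a cube sum for any prime $p$ with $p\equiv 5\pmod 9$ and $p\equiv r\pmod q$.
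\end{thm}

Theorem \ref{th:yes} is what the construction in \cite[\S2]{CST} yields, and for $k=1$ it is Satg\'e's theorem. The family in Theorem \ref{th:no} differs from the one in \cite{CST}: its members are square-free, and $k$ may be even. The explicit Gross--Zagier formula of \cite{CST} and its application to the Birch and Swinnerton-Dyer conjecture are separate results, which we neither use nor reprove.

In \cite{CST} the cube sums are obtained from the automorphisms of $X_0(36)$, Shimura's reciprocity law, computations in local class field theory, and the norm relations for CM points. The second half of the theorem then needs the Gross--Zagier formula and the finiteness of the Mordell--Weil group in analytic rank zero. Cube sums with a prescribed number of prime factors can also be deduced from deep theorems on prime values of polynomials; see for instance \cite{MS, WZ}. We need none of these. Apart from Dirichlet's theorem, we use only Kummer theory, unique factorization in the Eisenstein integers, and basic facts about elliptic curves and isogenies in characteristic zero \cite[Chapters III and VI]{Sil}, \cite{Velu}.

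We now describe the proofs and their sources. The plan for Theorem \ref{th:yes} is that of \cite{CST}, which has a precedent in Tian's work on congruent numbers \cite{Tian}. One shows that a sum of Heegner points has infinite order, decomposes it under cubic characters, and discards the components that omit one of the $p_i$. The first step rests on the number of summands being prime to $3$, after a translation by a point of order $3$; this idea comes from \cite{Heegner, Satge, DV, CST}. Our contribution is to obtain the inputs of this plan by direct algebra.
\begin{itemize}
\item The modular parametrization of $x^3+y^3=2z^3$ is read off from the resolvent cubic of the third division polynomial. This is a form of the classical expression of $\Delta^{1/3}$ through the $3$-torsion points \cite[\S5.3]{Serre}. Division values were used for modular parametrizations by Monsky \cite{Monsky1} and, at level $6$, by Karighattam \cite{Kar}, together with the theory of singular moduli. Here the Galois action is simply transport of structure.
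\item The norm relation follows from the commutativity of the endomorphism ring of this curve.
\item The cube root of $p$ is located by a product formula for division values which goes back essentially to Eisenstein (see \cite[(0.1)]{Grant}). We include its proof.
\end{itemize}

Theorem \ref{th:no} is proved by the classical descent in the form given by Monsky \cite{Monsky2}. The local conditions, which go back to Selmer \cite{Selmer}, form a matrix of cubic residue symbols like those in \cite[\S3]{ER} and \cite[\S3]{WZ}. We observe that the last prime $p$ moves the diagonal of this matrix freely enough to make it invertible. So neither cubic reciprocity nor Chebotarev's theorem is required.

Throughout, $\omega=e^{2\pi i/3}$, $\mu_3=\{1,\omega,\omega^2\}$, $K=\BQ(\omega)$, $\CO_K=\BZ[\omega]$ and $\lambda=\omega-\omega^2=\sqrt{-3}$. For $d\in\BQ^\times$ and $\sigma\in G_K=\Gal(\overline{\BQ}/K)$, put $\chi_d(\sigma)=\sigma(\sqrt[3]{d})/\sqrt[3]{d}\in\mu_3$.

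\section{Heegner Points without Class Field Theory}

Let $E_n$ be the elliptic curve $x^3+y^3=2nz^3$ with origin $O=(1:-1:0)$. The ring $\CO_K$ acts on it by $\omega(x:y:z)=(x:y:\omega z)$. Put $E=E_1$. The group $E[\lambda]$ of fixed points of $\omega$ consists of the three points with $z=0$, which are rational over $K$. The group $E[\lambda^2]=E[3]$ consists of the nine flexes $xyz=0$, which are rational over $K(\sqrt[3]{2})$. The automorphism $(x:y:z)\mapsto(\omega x:\omega^2y:z)$ of the curve $E$ has no fixed point, so it is a translation:
\begin{equation}\label{eq:T}
(\omega x:\omega^2y:z)=(x:y:z)+T,\qquad T=(\omega:-\omega^2:0)\in E[\lambda]\setminus\{O\}.
\end{equation}

\s{\bf A Modular Parametrization.}
Let $B:Y^2=X^3+\alpha X+\beta$ be an elliptic curve over $\BC$. A {\em marking} $\fm$ of $B$ consists of an ordering of the three points of order $2$ and a partition of the four subgroups of order $3$ into two pairs. Let $e_0,e_1,e_2$ be the abscissas of the points of order $2$, in the given order. Let $\{\xi_1,\xi_2\}$, $\{\xi_3,\xi_4\}$ be the abscissas of the points of order $3$, grouped by the given partition, and put $\theta=\xi_1\xi_2+\xi_3\xi_4$.

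Since $e_0+e_1+e_2=0$, there are unique numbers $x,y$ with $e_j=\omega^jx-\omega^{-j}y$ for all $j\in\BZ/3\BZ$. In terms of them,
\begin{equation}\label{eq:B}
B:\ Y^2=X^3+3xyX+y^3-x^3,
\end{equation}
with discriminant $-432(x^3+y^3)^2\neq0$. The $\xi_i$ are the roots of $3X^4+6\alpha X^2+12\beta X-\alpha^2$, that is, of
\[X^4+6xyX^2+4(y^3-x^3)X-3x^2y^2.\]
The values of $\theta$ for the three partitions are the roots of the resolvent cubic of this quartic, namely
\[t^3-6xyt^2+12x^2y^2t-72x^3y^3-16(y^3-x^3)^2=(t-2xy)^3-16(x^3+y^3)^2.\]
These roots are the three distinct numbers $2xy+4z^2$ with $2z^3=x^3+y^3$. Hence the three partitions correspond bijectively to the three solutions $z$ of this equation, through
\begin{equation}\label{eq:z}
z=\frac{2(x^3+y^3)}{\theta-2xy}.
\end{equation}
Define $\Phi(B,\fm)=(x:y:z)$, a point of $E^\circ=E\setminus E[\lambda]$.

\begin{prop}\label{pr:Phi}
The map $\Phi$ is a bijection from the isomorphism classes of marked elliptic curves onto $E^\circ(\BC)$. On curves over $\overline{\BQ}$ it commutes with $G_K$.
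\end{prop}

\begin{proof}
By the above, marked Weierstrass equations correspond bijectively to triples $(x,y,z)$ with $x^3+y^3=2z^3\neq0$. The isomorphisms between such equations are the maps $(X,Y)\mapsto(u^2X,u^3Y)$, and they multiply the triple by $u^2$. Finally, $x,y,z$ are rational functions of $e_0,e_1,e_2,\theta$ with coefficients in $K$.
\end{proof}

For $a,b\in\BZ/3\BZ$, let $\fm_{a,b}$ be the marking of $B$ with triple $(\omega^ax,\omega^{-a}y,\omega^bz)$. Thus $a$ affects only the ordering, replacing $e_j$ by $e_{j+a}$, and $b$ affects only the partition. If $C\subset B$ is a subgroup of order prime to $6$, the isogeny $B\to B/C$ carries each marking of $B$ to a marking of $B/C$, which we denote by the same symbol.

\begin{lem}\label{le:change}
If $C$ is cyclic of order $N$ prime to $6$, then
\[\Phi(B/C,\fm_{a,b})=\omega^{Nb}\,\Phi(B/C,\fm)+aT.\]
\end{lem}

\begin{proof}
A shift of the ordering on $B$ induces the same shift on $B/C$, and by \eqref{eq:T} this accounts for $aT$. It remains to follow the partition.

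For $\tau$ in the upper half plane, let $B_\tau=\BC/(\BZ+\BZ\tau)$, with coordinates $(X,Y)=(\wp,\wp'/2)$. For $j\in\BZ/3\BZ$, let $\CP_j$ be the partition that pairs $\langle1/3\rangle$ with $\langle(\tau+j)/3\rangle$, and let $\theta_j,z_j$ be the corresponding values of $\theta,z$. The $z_j$ are the three cube roots of one number, so $z_j=\kappa^jz_0$ with $\kappa\in\{\omega,\omega^2\}$. By \eqref{eq:z},
\[\kappa=\frac{3\theta_0-2\alpha}{3\theta_1-2\alpha}.\]
This does not involve the ordering and is continuous in $\tau$, so $\kappa$ is a constant.

For a suitable $\tau$, the isogeny $B\to B/C$ is the map $B_\tau\to B_{N\tau}$, $u\mapsto Nu$. It sends $\langle1/3\rangle$ to $\langle1/3\rangle$ and $(\tau+j)/3$ to $(N\tau+Nj)/3$, hence $\CP_j$ to $\CP_{Nj}$. So multiplying $z$ by $\kappa$ on $B$ multiplies it by $\kappa^N$ on $B/C$.
\end{proof}

\begin{lem}\label{le:trace}
Let $p\equiv2\pmod3$ be an odd prime and $(B,\fm)$ a marked curve. Then $\sum_C\Phi(B/C,\fm)\in E[\lambda]$, where $C$ runs over the $p+1$ subgroups of order $p$ of $B$.
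\end{lem}

\begin{proof}
By Proposition \ref{pr:Phi}, the sum equals $F(\Phi(B,\fm))$ for a map $F:E^\circ(\BC)\to E(\BC)$. This map is algebraic. Indeed, with $z=1$, equation \eqref{eq:B} is a family of marked curves over $E^\circ$, and its $6p$-torsion points become sections over a connected finite \'etale Galois cover $E'\to E^\circ$. Each of the $p+1$ quotients can be formed over $E'$, for example by V\'elu's formulas \cite{Velu}. So each summand is a morphism $E'\to E$, and the sum, being Galois invariant, descends to $E^\circ$.

Therefore $F$ extends to a morphism $E\to E$, and $F=f+F(O)$ with $f\in\End(E)$. Lemma \ref{le:change} gives $F(\omega Q)=\omega^2F(Q)$ on $E^\circ$, hence on $E$. Taking $Q=O$, we find $F(O)\in E[\lambda]$, and then $f\omega=\omega^2f$. As $\End(E)$ is a commutative domain, $f=0$.
\end{proof}

\s{\bf The Cube Root of $p$.}
Let $A$ be the curve $Y^2=X^3+\frac14$, on which $\CO_K$ acts by $\omega(X,Y)=(\omega X,Y)$. For an odd prime $p$, put $p^*=p$ if $p\equiv2\pmod9$ and $p^*=p^2$ if $p\equiv5\pmod9$.

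\begin{lem}\label{le:Eis}
Let $p\equiv2,5\pmod9$ be an odd prime. The subgroups of order $p$ of $A$ can be divided into three disjoint sets $\Omega_p$, $\omega\Omega_p$, $\omega^2\Omega_p$ in such a way that $\sigma\Omega_p=\chi_{p^*}(\sigma)\Omega_p$ for all $\sigma\in G_K$.
\end{lem}

\begin{proof}
Let $\psi_m$ be the $m$th division polynomial of $A$. It is the function with divisor $[m]^*(O)-m^2(O)$ and leading term $m(X/Y)^{1-m^2}$ at the origin. Thus
\[\psi_2=2Y,\qquad \psi_p=p\prod_{Q\in(A[p]\setminus\{O\})/\pm1}\bigl(X-X(Q)\bigr)\in\BQ[X].\]
Comparing divisors and leading terms gives
\[(\psi_p\circ[2])\,\psi_2^{p^2}=\psi_{2p}=(\psi_2\circ[p])\,\psi_p^4.\]
Evaluate this at the point $S=(0,\frac12)$ of order $3$. Since $2S=pS=-S$ and $\psi_2(\pm S)=\pm1$, we get $\psi_p(S)=-\psi_p(S)^4$. The number $\psi_p(S)$ is rational and nonzero, so it is $-1$. As $(p^2-1)/2$ is even, this says
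\begin{equation}\label{eq:Eis}
\prod_{Q\in(A[p]\setminus\{O\})/\pm1}X(Q)=-\frac1p.
\end{equation}

Now $A[p]$ is a line over the field $\CO_K/p\CO_K=\BF_{p^2}$, and $G_K$ acts on it by scalars. Since $9\nmid p^2-1$, we have $\BF_{p^2}^\times=\mu_3\times H$, where $H$ is the group of cubes. Note that $H\supset\BF_p^\times$. Choose an $H$-orbit $\CH$ in $A[p]\setminus\{O\}$, and put $\Omega_p=\{\langle Q\rangle:Q\in\CH\}$. The three $H$-orbits are the sets $\zeta\CH$ with $\zeta\in\mu_3$, so the sets $\zeta\Omega_p$ partition the subgroups of order $p$.

Let $\eta=\prod_{Q\in\CH/\pm1}X(Q)$, a product of $h=(p^2-1)/6$ factors. The same product for $\zeta\CH$ is $\zeta^h\eta$, so \eqref{eq:Eis} reads $\eta^3=-1/p$. Given $\sigma\in G_K$, write $\sigma\CH=\zeta\CH$. Then $\zeta^h=\sigma\eta/\eta=\chi_p(\sigma)^{-1}$. Modulo $3$ we have $h\equiv-1$ if $p\equiv2\pmod9$, and $h\equiv1$ if $p\equiv5\pmod9$. In both cases $\zeta=\chi_{p^*}(\sigma)$.
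\end{proof}

\s{\bf A Point of Infinite Order.}
Give $A$ the marking $\fm$ with triple $(x,y,z)=-\frac12(\sqrt[3]{2},0,1)$. The automorphism $\omega$ of $A$ multiplies this triple by $\omega$; since $y=0$, it carries $\fm$ to $\fm_{1,1}$. An element $\sigma\in G_K$ carries $\fm$ to $\fm_{a(\sigma),0}$, where $\chi_2(\sigma)=\omega^{a(\sigma)}$. For a cyclic subgroup $C\subset A$ of order $N$ prime to $6$, define the Heegner point $P(C)=\Phi(A/C,\fm)\in E(\overline{\BQ})$. By Proposition \ref{pr:Phi} and Lemma \ref{le:change},
\begin{align*}
P(C)&=\Phi(A/\omega C,\fm_{1,1})=\omega^NP(\omega C)+T,\\
\sigma P(C)&=\Phi(A/\sigma C,\fm_{a(\sigma),0})=P(\sigma C)+a(\sigma)T.
\end{align*}
The trivial subgroup gives the point $P_0=(\sqrt[3]{2}:0:1)\in E[3]$, with $\omega P_0=P_0-T$ and $\sigma P_0=P_0+a(\sigma)T$.

Let $p_1,\dots,p_k$ be as in Theorem \ref{th:yes}, and take $N=p_1\cdots p_k$. Because $k$ is odd, $N\equiv2\pmod3$, and the first formula becomes $\omega P(C)=P(\omega C)+T$. Hence the points $Z(C)=P(C)+P_0$ satisfy
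\[\omega Z(C)=Z(\omega C),\qquad \sigma Z(C)=Z(\sigma C)-a(\sigma)T.\]
For $\zeta=(\zeta_1,\dots,\zeta_k)\in\mu_3^k$, put
\[R(\zeta)=\sum_{C_1\in\zeta_1\Omega_{p_1}}\cdots\sum_{C_k\in\zeta_k\Omega_{p_k}}Z(C_1+\cdots+C_k).\]
The number of terms is $M=\prod_i\frac{p_i+1}{3}$, which is prime to $3$. With $\chi=(\chi_{p_1^*},\dots,\chi_{p_k^*})$, Lemma \ref{le:Eis} gives
\begin{equation}\label{eq:R}
\omega R(\zeta)=R(\omega\zeta),\qquad \sigma R(\zeta)=R(\chi(\sigma)\zeta)-a(\sigma)MT.
\end{equation}

\begin{prop}\label{pr:inf}
The point $R=R(1,\dots,1)$ has infinite order.
\end{prop}

\begin{proof}
The numbers $2,p_1,\dots,p_k$ are distinct primes of $\CO_K$, so by Kummer theory $(\chi_2,\chi):G_K\to\mu_3^{k+1}$ is surjective. Choose $\sigma$ with image $(1,\omega,\dots,\omega)$ and $\sigma'$ with image $(\omega,1,\dots,1)$. By \eqref{eq:R},
\[\sigma R=\omega R,\qquad \sigma'R=R-MT.\]
Suppose that $R$ is torsion, and choose an integer $d$ prime to $3$ such that the order of $dR$ is a power of $3$. Since $\sigma'$ moves $dR$, this point is not in $E[\lambda]$. So $Q=\lambda^jdR$ lies in $E[3]\setminus E[\lambda]$ for some $j\geq0$. But $\sigma$ fixes $\sqrt[3]{2}$, hence all of $E[3]$. Thus $Q=\sigma Q=\omega Q$, which contradicts $Q\notin E[\lambda]$.
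\end{proof}

\begin{proof}[Proof of Theorem \ref{th:yes}]
For $\epsilon\in\{0,1,2\}^k$, write $\zeta^\epsilon=\prod_i\zeta_i^{\epsilon_i}\in\mu_3$ and put
\[R_\epsilon=\sum_{\zeta\in\mu_3^k}\zeta^{-\epsilon}R(\zeta).\]
Since $\sum_\epsilon R_\epsilon=3^kR$, Proposition \ref{pr:inf} shows that some $R_\epsilon$ has infinite order. Fix such an $\epsilon$, and let $n$ be the cube-free part of $\prod_i(p_i^*)^{\epsilon_i}$.

Suppose that $\epsilon_i=0$. Then $R_\epsilon$ is an $\CO_K$-linear combination of sums $\sum_{C_i}Z(C'+C_i)$, in which $C'$ is a fixed subgroup of order $N/p_i$ and $C_i$ runs over all subgroups of order $p_i$. By Lemma \ref{le:trace}, applied to $(A/C',\fm)$, each such sum lies in $(p_i+1)P_0+E[\lambda]$ and so is torsion. This is impossible, so every $p_i$ divides $n$. The first relation in \eqref{eq:R} gives $\omega R_\epsilon=\omega^{\sum\epsilon_i}R_\epsilon$, whence $\sum\epsilon_i\equiv1\pmod3$. As $p_i^*\equiv\pm2\pmod9$, it follows that $n\equiv\pm2\pmod9$.

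Since $\omega T=T$ and $3T=O$, the second relation in \eqref{eq:R} gives
\[\sigma R_\epsilon=\chi(\sigma)^\epsilon R_\epsilon-3^ka(\sigma)MT=\chi_n(\sigma)R_\epsilon\qquad(\sigma\in G_K).\]
Therefore the isomorphism $E\to E_n$, $(x:y:z)\mapsto(x:y:z/\sqrt[3]{n})$, takes $R_\epsilon$ to a point $Q\in E_n(K)$ of infinite order. From $\overline{\omega Q}=\omega^2\overline{Q}$ we get
\[\lambda Q=\Tr_{K/\BQ}(\omega Q)-\omega^2\,\Tr_{K/\BQ}(Q).\]
So one of the two traces is a point of infinite order in $E_n(\BQ)$. It is not a flex, so its coordinates are all nonzero, and $2n$ is a cube sum.
\end{proof}

\section{An Explicit Descent}

Write $q=q_1\cdots q_{k-1}$ with distinct primes $q_i\equiv1\pmod9$. Factor $q_i=\pi_i\overline{\pi}_i$ in $\CO_K$, and let $\Pi$ be the set of these $2(k-1)$ prime elements. For each $i$, fix a surjective homomorphism $\ell_i:\BF_{q_i}^\times\to\BF_3$. For $\pi\in\{\pi_i,\overline{\pi}_i\}$, let $\ell_\pi$ be reduction to $\CO_K/\pi\CO_K=\BF_{q_i}$ followed by $\ell_i$. It is defined on the elements of $K^\times$ that are units at $\pi$. It vanishes on cubes, and also on $\CO_K^\times$ because $9\mid q_i-1$.

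For an integer $r$ prime to $q$, let $L(r)$ be the matrix over $\BF_3$, indexed by $\Pi\times\Pi$, with entries
\[L(r)_{\pi,\pi'}=\ell_\pi(\pi')\quad(\pi'\neq\pi),\qquad L(r)_{\pi,\pi}=-\ell_\pi(2rq/\pi).\]
It depends only on $r$ modulo $q$. For $k=1$ it is the empty matrix, which is invertible.

\begin{lem}\label{le:matrix}
The matrix $L(r)$ is invertible for some $r$ prime to $q$.
\end{lem}

\begin{proof}
By the Chinese remainder theorem, the values $t_i=\ell_i(r)\in\BF_3$ can be prescribed at will. The variable $t_i$ enters the matrix only as a summand $-t_i$ in the two diagonal entries at $\pi_i$ and $\overline{\pi}_i$. So the determinant is a polynomial of degree at most $2$ in each $t_i$, in which $t_1^2\cdots t_{k-1}^2$ has coefficient $1$. A nonzero polynomial of degree at most $2$ in each variable cannot vanish on all of $\BF_3^{k-1}$.
\end{proof}

We also need a condition at $\lambda$. For $t\in\CO_K$ we have $(1+\lambda t)^3=1-9t^2+3\lambda(t-t^3)$ and $\lambda\mid t-t^3$. Hence
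\begin{equation}\label{eq:cubes}
w^3\equiv\pm1\pmod9\qquad\text{for every $w\in\CO_K$ prime to $\lambda$.}
\end{equation}

\begin{lem}\label{le:three}
Let $a,b,c\in\CO_K$ be pairwise coprime, with $a+b+c=0$ and $abc=mw^3\neq0$, where $w\in\CO_K$ and $m\equiv1\pmod9$. Then two of $a,b,c$ are prime to $\lambda$ and have norms congruent modulo $9$.
\end{lem}

\begin{proof}
We may assume that $a$ and $b$ are prime to $\lambda$. It suffices to find a unit $u$ with $a\equiv ub\pmod{\lambda^3}$. For then the rational integer $|a|^2-|b|^2$ is divisible by $\lambda^3$, hence by $9$.

If $\lambda\mid c$, then $\lambda^3\mid c$, and we take $u=-1$. Otherwise $a,b,c$ are nonzero in $\CO_K/\lambda\CO_K=\BF_3$ and have sum zero, so $a\equiv b\equiv c\pmod\lambda$. By \eqref{eq:cubes}, both $c^3$ and $abc$ are $\pm1$ modulo $9$. The signs agree, since $c^3\equiv abc\pmod\lambda$. Thus $\lambda^4$ divides
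\[c^3-abc=c(a-\omega b)(a-\omega^2b).\]
The last two factors differ by $\lambda b$, so they are not both divisible by $\lambda^2$. Hence one of them is divisible by $\lambda^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:no}]
Take $r$ as in Lemma \ref{le:matrix} and $p$ as in the theorem, and put $m=2pq$. Then $m\equiv1\pmod9$, and $m$ is the product of the pairwise non-associate primes $2$, $p$ and $\pi\in\Pi$ of $\CO_K$.

Suppose that $m=u^3+v^3$ with $u,v\in\BQ^\times$. Clearing denominators in $(u^3,v^3,-m)$, we obtain $a,b,c\in\CO_K$ with
\begin{equation}\label{eq:triple}
a+b+c=0,\qquad abc\in mK^{\times3}.
\end{equation}
Among all such triples in $\CO_K$, choose one with $|abc|$ least. Its members are pairwise coprime, since a common factor of two divides the third and can be cancelled. Write
\[a=\alpha x^3,\qquad b=\beta y^3,\qquad c=\gamma z^3\]
in $\CO_K$, with $\alpha,\beta,\gamma$ cube-free. Then $\alpha\beta\gamma$ and $m$ are cube-free and their quotient is a cube, so this quotient is $\pm1$. Changing the signs of $\gamma$ and $z$ if necessary, we have $\alpha\beta\gamma=m$.

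\s{\em At the prime $\lambda$.} By Lemma \ref{le:three} and \eqref{eq:cubes}, two of $\alpha,\beta,\gamma$ have norms congruent modulo $9$. The norms of $2$, $p$ and $\pi\in\Pi$ are congruent to $4$, $7$ and $1$ respectively. So $2$ and $p$ divide the same coefficient, say $2p\mid\gamma$.

\s{\em At the primes in $\Pi$.} Put $s_\pi=1,-1,0$ according as $\pi$ divides $\alpha,\beta,\gamma$, and let $s=(s_\pi)_{\pi\in\Pi}$. Then $\alpha/\beta$ is a unit times $\prod_\pi\pi^{s_\pi}$, and therefore
\[(L(r)s)_\pi=\ell_\pi(\alpha\beta^{-1}m^{-s_\pi}).\]
Up to a cube, $\alpha\beta^{-1}m^{-s_\pi}$ equals $ab^{-1}(abc)^{-s_\pi}$, and hence $b/c$, $c/a$ or $a/b$ in the three respective cases. In each case this is a quotient of the two members of the triple that are prime to $\pi$, so it is $-1$ modulo $\pi$. Thus $L(r)s=0$. By the choice of $r$ we get $s=0$, so $\alpha$ and $\beta$ are units.

\s{\em At the prime $2$.} We have $a\equiv b\not\equiv0\pmod2$, and the only nonzero cube in $\CO_K/2\CO_K=\BF_4$ is $1$. So the units $\alpha,\beta$ are congruent modulo $2$, which means $\beta=\pm\alpha$. Thus $a=\alpha x^3$ and $b=\alpha y_1^3$ with $y_1=\pm y$.

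\medskip
Now the three numbers
\[x+y_1,\qquad \omega x+\omega^2y_1,\qquad \omega^2x+\omega y_1\]
have sum $0$ and product
\[x^3+y_1^3=-\frac{c}{\alpha}=\frac{abc}{(-\alpha xy_1)^3}.\]
They therefore satisfy \eqref{eq:triple}, and minimality gives $|abc|\leq|c|$. Hence $|a|=|b|=1$ and $|c|\leq2$. This is absurd, because $c$ is a nonzero multiple of $2p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Dirichlet's theorem, there are infinitely many sets $\{p_1,\dots,p_k\}$ as in Theorem \ref{th:yes}, and different sets give different $n$. By the same theorem, a number $q$ as in Theorem \ref{th:no} exists, and infinitely many primes $p$ satisfy $p\equiv5\pmod9$ and $p\equiv r\pmod q$. For each of them, $n=pq$ is odd and square-free with exactly $k$ prime factors, and $2n$ is not a cube sum.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CST} L. Cai, J. Shu and Y. Tian, {\em Cube sum problem and an explicit Gross--Zagier formula}, Amer. J. Math. 139 (2017), 785--816; arXiv:1412.1950.

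\bibitem{DV} S. Dasgupta and J. Voight, {\em Heegner points and Sylvester's conjecture}, in Arithmetic Geometry, Clay Math. Proc. 8, Amer. Math. Soc., 2009, 91--102.

\bibitem{ER} N. D. Elkies and N. F. Rogers, {\em Elliptic curves $x^3+y^3=k$ of high rank}, in Algorithmic Number Theory (ANTS-VI), Lecture Notes in Comput. Sci. 3076, Springer, 2004, 184--193.

\bibitem{Grant} D. Grant, {\em A generalization of a formula of Eisenstein}, Proc. London Math. Soc. (3) 62 (1991), 121--132.

\bibitem{Heegner} K. Heegner, {\em Diophantische Analysis und Modulfunktionen}, Math. Z. 56 (1952), 227--253.

\bibitem{Kar} A. V. Karighattam, {\em Heegner point constructions and fundamental units in cubic fields}, arXiv:2407.12834.

\bibitem{MS} D. Majumdar and B. Sury, {\em Cyclic cubic extensions of $\BQ$}, arXiv:2107.09013.

\bibitem{Monsky1} P. Monsky, {\em Mock Heegner points and congruent numbers}, Math. Z. 204 (1990), 45--68.

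\bibitem{Monsky2} P. Monsky, {\em The sum of two cubes problem -- an approach that's classroom friendly}, arXiv:2309.00162.

\bibitem{Satge} P. Satg\'e, {\em Un analogue du calcul de Heegner}, Invent. Math. 87 (1987), 425--439.

\bibitem{Selmer} E. S. Selmer, {\em The Diophantine equation $ax^3+by^3+cz^3=0$}, Acta Math. 85 (1951), 203--362.

\bibitem{Serre} J.-P. Serre, {\em Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

\bibitem{Sil} J. H. Silverman, {\em The Arithmetic of Elliptic Curves}, 2nd ed., Grad. Texts in Math. 106, Springer, 2009.

\bibitem{Syl} J. J. Sylvester, {\em On certain ternary cubic-form equations}, Amer. J. Math. 2 (1879), 357--393.

\bibitem{Tian} Y. Tian, {\em Congruent numbers and Heegner points}, Camb. J. Math. 2 (2014), 117--161.

\bibitem{Velu} J. V\'elu, {\em Isog\'enies entre courbes elliptiques}, C. R. Acad. Sci. Paris S\'er. A 273 (1971), 238--241.

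\bibitem{WZ} H. Wu and L. Zhu, {\em Rank-two twists of the Fermat cubic with $3$-primary Tate--Shafarevich group $(\BZ/3\BZ)^{2m}$}, arXiv:2611.29541.

\end{thebibliography}

\end{document}
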